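\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic counting of Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}

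\begin{abstract}
Let $N(x)$ be the number of Fatou components of diameter at least $1/x$, and let $s$ be the Hausdorff dimension of the Julia set. Merenkov and Sabitova conjectured that $N(x)/x^s$ has a positive limit for hyperbolic rational maps with carpet Julia sets. Ntalampekos proved $N(x)\simeq x^s$ for semi-hyperbolic maps, and expected that the limit does not exist in general. We prove that $N(x)=cx^s+O(x^{s-\eps})$ for these maps, and also for classes of maps with recurrent critical points, parabolic cycles, or disconnected Julia sets. The result follows from a criterion that is valid for arbitrary rational maps and also gives effective equidistribution.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to count, with an error term, the Fatou components of a rational map whose diameter exceeds a given bound. We begin with some definitions.

Let $f$ be a rational map of degree $d\geq2$ with Julia set $J$. For a Fatou component $U$, let $|U|$ be the spherical diameter of $\partial U$. The \emph{curvature distribution function} of $f$ and the \emph{exponent} of a family $\cU$ of Fatou components are
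\[
N(x)=\#\{U:|U|^{-1}\leq x\},\qquad E(\cU)=\inf\Bigl\{t>0:\sum_{U\in\cU}|U|^t<\infty\Bigr\}.
\]
The exponent of the family of all components is denoted by $E$. We assume throughout that
\begin{equation}\label{S}\tag{S}
\text{there are infinitely many Fatou components, and $N(x)<\infty$ for all $x$.}
\end{equation}
This is clearly necessary for $N$ to grow like a positive power of $x$.

A \emph{pullback of order $n$} of a set $B$ is a component of $f^{-n}(B)$. The map $f$ is \emph{topological Collet--Eckmann} (TCE) if there are $\rho_0,C>0$ and $\lambda<1$ such that all pullbacks of order $n$ of the disks $B(y,\rho_0)$, $y\in J$, have diameter at most $C\lambda^n$. Semi-hyperbolic maps (no parabolic cycles, and no recurrent critical points in $J$) and Collet--Eckmann maps are TCE; see \cite{PRS,Mih}.

We call $f$ \emph{backward contracting} if it has no neutral cycles and has the following two properties \cite{Riv,RS}. First, for each neighborhood of the critical points, $f$ is uniformly expanding on the points of $J$ whose orbits avoid that neighborhood. Second, for each $K>1$, all small $r$, and each critical point $c\in J$, the following holds: if $\widetilde B$ is the component of $f^{-1}(B(f(c),Kr))$ containing $c$, then the pullbacks of $\widetilde B$ within distance $r$ of a critical value have diameter less than $r$. Examples are the \emph{summable} maps, which have no parabolic cycles and satisfy $\sum_n|(f^n)'(f(c))|^{-1}<\infty$ for all critical points $c\in J$; see \cite[\S2.1]{RS}.

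We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be a rational map that satisfies \eqref{S} and one of the following conditions:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $f$ is topological Collet--Eckmann;
\item $f$ is backward contracting;
\item no critical point in $J$ is recurrent, and $J$ is connected and locally connected.
\end{enumerate}
Let $s=\dim_HJ$. Then there exist $c,\eps>0$ such that
\[
N(x)=cx^s+O(x^{s-\eps})\qquad\text{as }x\to\infty.
\]
\end{theorem}

Parabolic cycles are allowed in (c), and $J$ may be disconnected in (a) and (b). For connected Julia sets we obtain the next statement. Here \emph{geometrically finite} means that all critical points in $J$ are preperiodic.

\begin{corollary}\label{cor}
Suppose that $J$ is connected and that there are infinitely many Fatou components. If $f$ is semi-hyperbolic, TCE, summable, or geometrically finite, then the conclusion of Theorem \ref{main} holds. In particular,
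\[
\lim_{x\to\infty}\frac{N(x)}{x^s}\in(0,\infty).
\]
\end{corollary}

The model for these results is the Apollonian packing. Kontorovich and Oh \cite{KO} proved that its number of circles of curvature at most $x$ is asymptotic to $cx^s$. Oh and Shah \cite{OS} showed that the circles equidistribute, and Lee and Oh \cite{LO} obtained a power saving. For hyperbolic rational maps with Sierpi\'nski carpet Julia sets, Merenkov and Sabitova \cite{MS} proved that $\log N(x)/\log x\to s$, and they conjectured that $N(x)/x^s$ has a positive finite limit. Ntalampekos then determined the order of magnitude.

\begin{theorem}[{\cite[Theorem 1.1]{Nt}}]
If $f$ is semi-hyperbolic, $J$ is connected, and there are infinitely many Fatou components, then $N(x)\simeq x^s$ for large $x$.
\end{theorem}

For the standard square carpet the ratio $N(x)/x^s$ oscillates, and it is suggested in \cite{Nt} that Julia sets can behave in the same way. Corollary \ref{cor} shows that this never happens for the maps considered there, and it proves the conjecture.

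The closest earlier asymptotic formula is due to Pollicott and Urba\'nski \cite{PU}. They count, without an error term, the images of a reference set under a conformal Markov system, ordered by diameter. Their results apply to hyperbolic maps and to parabolic maps without critical points in $J$, and for hyperbolic maps they contain the main ingredient for the existence of the limit. A power saving was obtained by Oh and Winter \cite{OW} in the related problem of counting periodic orbits of hyperbolic maps.

We derive Theorem \ref{main} from a statement that involves no assumption on critical orbits. An integer $n\geq0$ is a \emph{$\rho$-univalent time} for $z\in J$ if $f^n$ maps a neighborhood of $z$ univalently onto $B(f^n(z),\rho)$. A Fatou component $U$ is \emph{$(\rho,L)$-deep} if no $z\in\partial U$ has a $\rho$-univalent time $n$ with
\[
L\leq|(f^n)'(z)|\leq(L|U|)^{-1}.
\]
Thus no intermediate scale around $U$ can be magnified univalently to a definite size. Let $\cD(\rho,L)$ be the family of these components. It shrinks when $\rho$ decreases and grows with $L$. We define the \emph{exponent at infinity} by
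\[
E_\infty=\inf_{\rho>0}\,\sup_{L\geq1}E(\cD(\rho,L)).
\]
It plays the role of the entropy at infinity of a negatively curved manifold \cite{ST}.

Let $\delta$ be the \emph{hyperbolic dimension} of $f$, that is, the supremum of the Hausdorff dimensions of the compact forward invariant sets on which $f$ is expanding. By results of Denker, Urba\'nski and Przytycki (see \cite{Mc}), there is a probability measure $\mu$ on $J$ with $\mu(f(X))=\int_X|f'|^\delta\,d\mu$ whenever $f$ is injective on the Borel set $X$. We fix such a measure, and a point $z_U\in\partial U$ for each $U$. By $\|g\|$ we denote the sum of the supremum norm and the Lipschitz constant of a function $g$.

\begin{theorem}\label{general}
For every rational map satisfying \eqref{S} we have $E=\max\{\delta,E_\infty\}$. If $E_\infty<E$, then there exist $c,\eps>0$ such that
\[
\sum_{|U|\geq1/x}g(z_U)=cx^\delta\int g\,d\mu+O(\|g\|\,x^{\delta-\eps})
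\]
for all $x\geq1$ and all Lipschitz functions $g$ on the sphere.
\end{theorem}

The maps in Theorem \ref{main} satisfy $E_\infty<E$, so their Fatou components equidistribute as well. Some dynamical hypothesis in Theorem \ref{main} is unavoidable, even for carpets; see Remark \ref{example}. We obtain no explicit value of $\eps$, and no asymptotic formula when $E_\infty=E$.

The proof has the following steps. In Section \ref{s2} we arrange the Fatou components into orbits of an infinite iterated function system, using the nice sets of Rivera-Letelier \cite{Riv}. In Section \ref{s3} a porosity argument, in the spirit of \cite{PRo}, shows that this system has small tails when $E_\infty<E$. In Section \ref{s4} we estimate its transfer operators by the method of Dolgopyat \cite{Do}, which was brought to rational maps in \cite{OW}. As in the work of Li and Pan \cite{LP}, a large deviation estimate replaces the doubling property of the measure. The two non-degeneracy conditions that the method requires both come from the existence of a single small Fatou component. In Section \ref{s5} we continue the series $\sum|U|^\xi$ meromorphically and prove Theorem \ref{general}. In Section \ref{s6} we bound $E_\infty$, adapting the counting of bad pullbacks from \cite{PRS,PR}, and prove Theorem \ref{main}.

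\section{Conformal elevator and first return maps}\label{s2}

After a rotation we may assume that $\infty\notin J$. We discard the Fatou component that contains $\infty$. From now on disks, derivatives and diameters are Euclidean, so that $|U|\simeq\diam U$. In the definition of deep components this changes $\rho$ and $L$ by bounded factors, and so it does not affect $E_\infty$. We put $\varrho(z)=2/(1+|z|^2)$ and $m=\varrho^{-\delta}\mu$.

A \emph{branch of order $n$} on a domain $B$ is a holomorphic map $\psi:B\to\widehat\C$ with $f^n\circ\psi=\mathrm{id}$. Its image is a pullback of $B$, and $m(\psi(X))=\int_X|\psi'|^\delta\,dm$ for Borel sets $X\subset B$. If $U$ is a Fatou component with $\overline U\subset B$, then $\psi(U)$ is a Fatou component.

Every open set that meets $J$ has an iterated image containing $J$ \cite[Corollary 14.2]{Mil}. Hence it has positive measure and meets infinitely many Fatou components. By \eqref{S}, every such set contains the closure of a Fatou component.

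The following standard lemma is the only form of the conformal elevator that we need.

\begin{lemma}\label{elevator}
For each small $\rho>0$ there are $\rho'\in(0,\rho/2)$ and a sequence $\eps_n\to0$ such that every branch $\psi$ of order $n$ on a disk $B(y,\rho)$, $y\in J$, is finite on $B(y,\rho')$ and satisfies there
\[
|\psi'/\psi'(y)-1|\leq1/2,\qquad|\psi'|\leq\eps_n.
\]
In particular, on $B(y,\rho')$ the map $\psi$ multiplies distances by factors between $\frac12|\psi'(y)|$ and $\frac32|\psi'(y)|$, and $\psi(B(y,r))\supset B(\psi(y),\frac r2|\psi'(y)|)$ for $r\leq\rho'$.
\end{lemma}

\begin{proof}
Fix two cycles of period at least $3$. If $\rho$ is small, then $B(y,\rho)$ misses one of them, and $\psi$ omits that cycle. Hence the maps $w\mapsto\psi(y+w)$ form a normal family. They send $0$ into $J$, so they are uniformly bounded near $0$, and Koebe's theorem gives the first inequality. A non-constant limit of such maps with orders tending to infinity would yield a neighborhood of a point of $J$ that infinitely many iterates map into a disk of radius $2\rho$. This is impossible, and the second inequality follows.
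\end{proof}

Take a repelling periodic point that is not in the orbit of a critical point. Choose a non-periodic point $x_0\in J$ and a small $R_0>0$ such that $B(x_0,R_0)$ is compactly contained in a linearization domain of this point. The disk can be pulled back univalently as close as we wish to the periodic point, and from there to any of its iterated preimages. Hence
\begin{equation}\label{dense}
\begin{gathered}
\text{every open set meeting $J$ contains the image}\\
\text{of a branch of positive order on $B(x_0,R_0)$.}
\end{gathered}
\end{equation}

For a small $R\in(0,1)$ let $D=B(x_0,R)$ and $\Delta=\overline B(x_0,R/2)$. Let $\cG$ be the set of branches $\psi$ on $D$, of any order $n\geq1$, such that each of the maps $\chi=f^k\circ\psi$, $0\leq k<n$, is finite and satisfies
\[
\chi(D)\cap D=\emptyset\qquad\text{or}\qquad|\chi'|\leq1/100\ \text{ on }D.
\]
Since $x_0$ is not periodic, the least $n\geq1$ with $f^n(D)\cap D\neq\emptyset$ tends to infinity as $R\to0$. By Lemma \ref{elevator} we can therefore fix $R$ so that every branch of positive order on $B(x_0,R_0)$ restricts to an element of $\cG$.

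The set $\cG\cup\{\mathrm{id}\}$ contains $f\circ\psi$ for each $\psi\in\cG$. If $\chi\in\cG$ and $\chi(D)$ meets $B(x_0,R/4)$, then $\diam\chi(D)\leq R/50$. In that case $\chi(D)\subset\Delta$, and $\psi\circ\chi\in\cG$ for all $\psi\in\cG$. We write $\|\psi'\|=\max_\Delta|\psi'|$. By Koebe's theorem, $|\psi'|\simeq\|\psi'\|$ and $|\psi''/\psi'|\lesssim1$ on $\Delta$, uniformly in $\psi\in\cG$.

\begin{lemma}\label{nice}
There is a domain $V$ with $x_0\in V\subset B(x_0,R/4)$ such that for each $\psi\in\cG$ the set $\psi(V)$ is contained in $V$ or disjoint from $V$.
\end{lemma}

\begin{proof}
Let $V_0=B(x_0,R/8)$. Let $V_n$ be the component containing $x_0$ of the union of $V_0$ and the sets $\psi(V_0)$ with $\psi\in\cG$ of order at most $n$. We show by induction that $V_n\subset B(x_0,R/4)$.

Let $X$ be a component of the union of these sets $\psi(V_0)$, and suppose that $X$ meets $V_0$. Let $\psi_0$ have the least order $k$ among the branches that contribute to $X$. Then $f^k(X)$ is connected, contains $V_0$, and is a union of sets of the same kind with orders less than $n$. Hence $f^k(X)\subset V_{n-1}\subset D$, and so $X\subset\psi_0(D)$. It follows that $\diam X\leq R/50$, which completes the induction.

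Put $V=\bigcup_nV_n$. This is the union of $V_0$ and of sets $\chi(V_0)$ for which $\psi\circ\chi\in\cG$ whenever $\psi\in\cG$. Thus $\psi(V)$ is a connected union of images of $V_0$ under elements of $\cG$. If it meets $V$, it lies in $V$.
\end{proof}

Suppose that $\psi,\chi\in\cG$ have orders $n\leq n'$ and that $\psi(V)$ meets $\chi(V)$. The lemma gives $f^n(\chi(V))\subset V$, so $\chi(V)\subset\psi(V)$; if $n=n'$, then $\chi=\psi$. Let $\Psi$ be the set of $\psi\in\cG$ such that $\psi(V)$ meets no $\chi(V)$ with $\chi\in\cG$ of smaller order, and let
\[
\Phi=\{\phi\in\Psi:\phi(V)\subset V\}.
\]
The sets $\psi(V)$, $\psi\in\Psi$, are disjoint, and each $\chi(V)$, $\chi\in\cG$, lies in one of them. Let $\Phi^n$ be the set of compositions of $n$ elements of $\Phi$. The sets $\phi(V)$, $\phi\in\Phi^n$, are disjoint, and $|\phi'|\leq100^{-n}$ on $D$.

Let $\cU$ be the family of all Fatou components, $\cU_V$ the family of those contained in $V$, and $\cA$ the family of those contained in no $\psi(V)$, $\psi\in\cG$. We have the disjoint decompositions
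\begin{equation}\label{decomp}
\cU=\cA\sqcup\bigsqcup_{\psi\in\Psi}\psi(\cU_V),\qquad
\cU_V=(\cA\cap\cU_V)\sqcup\bigsqcup_{\phi\in\Phi}\phi(\cU_V).
\end{equation}
We also fix a Fatou component $U_*$ with $\overline{U_*}\subset V$.

\section{Packing exponent and hyperbolic dimension}\label{s3}

For $0<r\leq R_0/2$, let $\cA(r)$ be the family of Fatou components that are contained in no set $\psi(B(x_0,r))$, where $\psi$ is a branch of positive order on $B(x_0,R_0)$. This section is devoted to the following proposition.

\begin{prop}\label{gap}
We have $E=\max\{\delta,E_\infty\}$. If $E_\infty<\delta$, then $E(\cA(r))<\delta$ for each $r$.
\end{prop}

We first set up a tree of squares. Fix a small $\rho>0$. In the notation of Lemma \ref{elevator}, let $\rho_1=\rho'/2$ and $\rho_2=\rho_1'$. Let $\ell_0$ be the power of $2$ in $(\rho_2/200,\rho_2/100]$. A half-open dyadic square $Q$ of side $\ell(Q)\leq\ell_0$ is \emph{good} if some $x_Q\in Q\cap J$ has a $\rho_1$-univalent time $n$ with
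\[
\rho_2/200<\ell(Q)\,|(f^n)'(x_Q)|\leq\rho_2/100.
\]
The squares of side $\ell_0$ that meet $J$ are good, with $n=0$. The \emph{children} of a good square are the maximal good squares strictly contained in it.

For a good square $Q$, let $y_Q=f^n(x_Q)$ and let $\psi_Q$ be the corresponding branch on $B(y_Q,\rho_1)$. Lemma \ref{elevator} gives
\[
\psi_Q(B(y_Q,\rho_2/400))\subset B(x_Q,\ell(Q)),\qquad
B_Q:=B(x_Q,50\ell(Q))\subset\psi_Q(B(y_Q,\rho_2)).
\]
Consequently
\begin{equation}\label{mass}
m(B(x_Q,\ell(Q)))\simeq m(B_Q)\simeq\ell(Q)^\delta.
\end{equation}
By compactness, each disk $B(y,\rho_2/400)$, $y\in J$, contains a Fatou component from a fixed finite family. Applying $\psi_Q$, we find a Fatou component $U_Q\subset B(x_Q,\ell(Q))$ with $\ell(Q)\leq C_1\diam U_Q$, where $C_1\geq2$ is a constant.

We say that a Fatou component $U$ is \emph{attached} to $Q$ if there is $x\in Q\cap J$ such that $U\subset B(x,\min\{2\ell(Q),C_1\diam U\})$ and every good square $Q'\subsetneq Q$ containing $x$ has $\ell(Q')\leq C_1\diam U$.

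\begin{lemma}\label{attached}
If $t_0>\sup_LE(\cD(\rho,L))$, then uniformly in the good square $Q$,
\[
\sum_{U\text{ attached to }Q}(\diam U)^{t_0}\lesssim\ell(Q)^{t_0},\qquad
\sum_{Q'\text{ child of }Q}\ell(Q')^{t_0}\lesssim\ell(Q)^{t_0}.
\]
\end{lemma}

\begin{proof}
If $Q'$ is a child of $Q$, then $U_{Q'}$ is attached to $Q$, with $x=x_{Q'}$. A given component equals $U_{Q'}$ for only boundedly many $Q'$. So the first estimate implies the second.

Let $U$ be attached to $Q$, and let $n$ be the order of $\psi_Q$. Since $\overline U\subset B_Q$, the map $U\mapsto U'=f^n(U)$ is injective, and $\diam U'\simeq\diam U/\ell(Q)$. It suffices to show that $U'\in\cD(\rho,L)$ for a large $L$ independent of $Q$ and $U$.

Suppose not. Then some $w\in\partial U'$ has a $\rho$-univalent time $k$ for which $\Lambda=|(f^k)'(w)|$ satisfies $L\leq\Lambda\leq(L\diam U')^{-1}$. Let $\chi$ be the corresponding branch. We have
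\[
|f^n(x)-w|\lesssim\diam U'\leq(L\Lambda)^{-1}.
\]
So for large $L$, Lemma \ref{elevator} gives $f^n(x)=\chi(y)$ with $|y-f^k(w)|<\rho'/2$. The set $\chi(B(y,\rho_1))$ has diameter $O(1/L)$ and meets $B(y_Q,\rho_2)$, so it lies in the domain of $\psi_Q$. Thus $n+k$ is a $\rho_1$-univalent time for $x$, with derivative comparable to $\Lambda/\ell(Q)$. It determines a good square $Q'\ni x$ with $\ell(Q')\simeq\ell(Q)/\Lambda$, so that
\[
L\diam U\lesssim\ell(Q')\lesssim\ell(Q)/L.
\]
For large $L$ this contradicts the definition of an attached component.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $X$ be a compact forward invariant set on which $f$ is expanding. If $\rho$ is small, then every integer is a $\rho_1$-univalent time for every point of $X$. So each point of $X$ lies in arbitrarily small good squares, and hence in infinitely many of the disks $B(z_U,3C_1\diam U)$. This gives $\dim_HX\leq E$. Therefore $E\geq\max\{\delta,E_\infty\}$.

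For the rest of the proof we may assume that $E_\infty<\infty$. Let $t_0>E_\infty$, and choose $\rho$ so that Lemma \ref{attached} applies. If $\diam U\leq\ell_0$, let $Q(U)$ be the smallest good square that contains $z_U$ and has side at least $\diam U$. Then $U$ is attached to $Q(U)$, so for $t\geq t_0$ we have
\begin{equation}\label{QU}
\sum_{U:\,Q(U)=Q}(\diam U)^t\lesssim\ell(Q)^t.
\end{equation}
By \eqref{mass} there are $O(\ell^{-\delta})$ good squares of side $\ell$. Hence $E\leq\max\{\delta,t_0\}$, and the first assertion follows.

Now suppose that $t_0<\delta$. Let $\cT$ be the set of good squares that contain some $Q(U)$ with $U\in\cA(r)$. By \eqref{dense} and compactness, each disk $B(y,\rho_2/400)$, $y\in J$, contains the image of a branch on $B(x_0,R_0)$ from a fixed finite family. Composing with $\psi_Q$, we obtain for each $Q\in\cT$ a branch $\chi_Q$ of positive order on $B(x_0,R_0)$, with image in $B(x_Q,\ell(Q))$ and with $|\chi_Q'(x_0)|\simeq\ell(Q)$. Put $H_Q=\chi_Q(B(x_0,r/2))$. Then $m(H_Q)\simeq\ell(Q)^\delta$, and the distance from $H_Q$ to the complement of $\chi_Q(B(x_0,r))$ is $\gtrsim\ell(Q)$.

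Suppose that $Q,Q'\in\cT$ and that $H_Q$ and $H_{Q'}$ have a common point. Some $U\in\cA(r)$ lies in the disk of radius $5\ell(Q')$ about this point. Since $U\not\subset\chi_Q(B(x_0,r))$, we get $\ell(Q')\gtrsim\ell(Q)$. By symmetry the two sides are comparable. Hence the sets $H_Q$ have bounded overlap, and \eqref{mass} gives a constant $C>1$ with
\[
F(Q):=\sum_{Q'\in\cT,\ Q'\subset Q}\ell(Q')^\delta\leq C\ell(Q)^\delta,\qquad Q\in\cT.
\]
The sum of $F$ over the children of $Q$ that belong to $\cT$ is $F(Q)-\ell(Q)^\delta\leq(1-1/C)F(Q)$.

Let $S_k(t)$ be the sum of $\ell(Q)^t$ over the $k$-th generation of $\cT$. We have shown that $S_k(\delta)\lesssim(1-1/C)^k$. By Lemma \ref{attached}, $S_k(t_0)$ grows at most exponentially. H\"older's inequality shows that $S_k(t)$ decays exponentially for some $t\in(t_0,\delta)$. Now \eqref{QU} yields $E(\cA(r))\leq t$.
\end{proof}

\begin{corollary}\label{tails}
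If $E_\infty<E$, then $E=\delta$, and there is $t$ with $\max\{0,\delta-1\}<t<\delta$ such that
\[
\sum_{U\in\cA}(\diam U)^t<\infty\qquad\text{and}\qquad\sum_{\psi\in\Psi}\|\psi'\|^t<\infty.
\]
\end{corollary}

\begin{proof}
By Sullivan's theorem the orbit of $U_*$ consists of finitely many components. Choose $r$ so that $B(x_0,r)$ lies in $V$ and contains none of them. Then $\cA\subset\cA(r)$. We claim that $\psi(U_*)\in\cA(r)$ for all $\psi\in\Psi$. Otherwise $\psi(U_*)\subset\chi(B(x_0,r))$ for some $\chi\in\cG$. If the order of $\chi$ is smaller than that of $\psi$, this contradicts $\psi\in\Psi$. If it is not smaller, it contradicts the choice of $r$. The components $\psi(U_*)$ are distinct and have diameters comparable to $\|\psi'\|$, so Proposition \ref{gap} completes the proof.
\end{proof}

\section{Transfer operators and cancellation}\label{s4}

In this section and the next we assume that $E_\infty<E$, and we fix $t$ as in Corollary \ref{tails}. For $\xi=\sigma+ib$ with $\sigma>t$ define
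\[
\cL_\xi g=\sum_{\phi\in\Phi}|\phi'|^\xi\,g\circ\phi.
\]
This is a holomorphic family of operators on $\Lip(\Delta)$. With $Z_n(\sigma)=\sum_{\phi\in\Phi^n}\|\phi'\|^\sigma$ we have
\begin{equation}\label{crude}
\|\cL_\xi^n\|\lesssim(1+|\xi|)Z_n(\sigma)\leq(1+|\xi|)Z_1(t)^n.
\end{equation}
Our goal is to continue $(1-\cL_\xi)^{-1}$ across the line $\sigma=\delta$.

\begin{lemma}\label{RPF}
We have $Z_n(\delta)\simeq1$, and there is a positive $h\in\Lip(\Delta)$ with $\cL_\delta h=h$ and $\int_Vh\,dm=1$. Moreover:
\begin{enumerate}[label=\emph{(\alph*)}]
\item The sets $\phi(V)$, $\phi\in\Phi^n$, cover $m$-almost all of $V$ for each $n$. The sets $\psi(V)$, $\psi\in\Psi$, cover $m$-almost all of $J$.
\item $\|\cL_\delta^ng-h\int_Vg\,dm\|\lesssim e^{-\kappa n}\|g\|$ for some $\kappa>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\phi(V)$, $\phi\in\Phi^n$, are disjoint and have measure $\simeq\|\phi'\|^\delta$, so $Z_n(\delta)\lesssim1$. If $Z_n(\delta)<1$ for some $n$, then $Z_n(\sigma)<1$ for some $\sigma\in(t,\delta)$, and $\sum_kZ_k(\sigma)<\infty$ by submultiplicativity. Iterating \eqref{decomp} would then give $E\leq\sigma<\delta$, which is false. So $Z_n(\delta)\simeq1$.

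The functions $\cL_\delta^n1$ are thus comparable to $1$ and uniformly Lipschitz. We take for $h$ a normalized subsequential limit of their Ces\`aro averages.

The number $\int_Vh\,dm=\int_V\cL_\delta^nh\,dm$ is the integral of $h$ over $\bigcup_{\phi\in\Phi^n}\phi(V)$. This proves the first part of (a), and shows that $\cL_\delta$ preserves integrals over $V$. Choose $k$ with $f^k(V)\supset J$. The map $f^k$ sends null sets to null sets, and $f^k\circ\phi\in\cG$ for $\phi\in\Phi^{k+1}$. The second part of (a) follows.

For (b), put $p_\phi=|\phi'|^\delta\,(h\circ\phi)/h$ for $\phi\in\Phi^n$, and define
\[
\cM_bg=h^{-1}\cL_{\delta+ib}(hg),\qquad\text{so that}\qquad\cM_b^ng=\sum_{\phi\in\Phi^n}p_\phi\,|\phi'|^{ib}\,g\circ\phi.
\]
We have $\sum_{\Phi^n}p_\phi=1$. Let $|\nabla g|$ denote the pointwise Lipschitz constant. There is $C_0\geq1$, independent of $n$ and $\phi$, that bounds $|\nabla\log p_\phi|$ and $|\phi''/\phi'|$ on $\Delta$. Hence
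\begin{equation}\label{LY}
|\nabla\cM_b^ng|\leq C_0(1+|b|)\,\cM_0^n|g|+100^{-n}\cM_0^n|\nabla g|.
\end{equation}
Also $p_\phi(x)\geq c\,p_\phi(x')$ on $\Delta$ for a constant $c>0$. For real $g$ it follows that
\begin{align*}
\osc\cM_0^ng&\leq(1-c)\osc g+100^{-n}\Lip g,\\
\Lip\cM_0^ng&\leq C_0\osc g+100^{-n}\Lip g.
\end{align*}
So $\cM_0^n$ contracts the seminorm $\osc+\frac c{2C_0}\Lip$ when $n$ is large. Since $\cM_0$ preserves integrals with respect to the probability measure $\PP=h\,m|_V$, this proves (b).
\end{proof}

The next lemma shows that the system is far from affine. The use of a Poincar\'e function for this purpose is classical; compare \cite{EvS}. Here the component $U_*$ makes the argument short.

\begin{lemma}\label{UNI}
There is $c_0>0$ such that for all large $n$ there are $\phi_1,\phi_2\in\Phi^n$ for which $u=\log|\phi_1'/\phi_2'|$ satisfies $c_0\leq|\nabla u|\leq2C_0$ on $\Delta$.
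\end{lemma}

\begin{proof}
Write $T\phi=\phi''/\phi'$. By Lemma \ref{RPF}(a) there are distinct $\alpha_1,\alpha_2\in\Phi$. Let $K_j$ be the Koenigs function of the contraction $\alpha_j$. It is univalent on $D$, and $T(\alpha_j^n)\to TK_j$ locally uniformly.

Suppose that $TK_1\equiv TK_2$. Then $K_2$ is an affine function of $K_1$, so $K_1\circ\alpha_j=A_j^{-1}\circ K_1$ with expanding affine maps $A_1,A_2$. These do not commute, because $\alpha_1(V)\cap\alpha_2(V)=\emptyset$. If $n_j$ is the order of $\alpha_j$, then $\Pi=K_1^{-1}$ satisfies $\Pi\circ A_j=f^{n_j}\circ\Pi$ on an open set. The equation for $j=1$ extends $\Pi$ to a meromorphic function on $\C$, and both equations then hold everywhere.

Hence the closed set $Y=\Pi^{-1}(J)$ is invariant under the group generated by $A_1$ and $A_2$. Their commutator is a non-trivial translation, and conjugating it by powers of $A_1$ gives arbitrarily small translations. So $Y$ is invariant under a line of translations, and all components of $\C\setminus Y$ are unbounded. But $K_1(U_*)$ is a bounded component, which is a contradiction.

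Therefore $TK_1-TK_2$ has finitely many zeros in $\Delta$. By Lemma \ref{RPF}(a) there are $k$ and $\gamma\in\Phi^k$ such that $\gamma(\Delta)$ contains none of them. Put $\phi_j=\alpha_j^{n-k}\circ\gamma$. Then $|\nabla u|=|T\phi_1-T\phi_2|$ converges uniformly on $\Delta$ to the positive function $|(TK_1-TK_2)\circ\gamma|\,|\gamma'|$.
\end{proof}

The main estimate of this section is the following.

\begin{prop}\label{dolg}
For each $b_0>0$ there are $C,\kappa>0$ such that
\[
\|\cL_{\delta+ib}^n\|\leq C(1+|b|)^Ce^{-\kappa n}\qquad\text{for all }|b|\geq b_0\text{ and }n\geq0.
\]
\end{prop}

We prepare for the proof. Fix $b$ with $|b|\geq b_0$; no constant below depends on $b$. Let $A=4C_0(1+1/b_0)$. Let $n_*$ be a large integer, to be chosen in Lemma \ref{cancel}, and put $\Gamma=\Phi^{n_*}$ and $\cM=\cM_0^{n_*}$. A pair $(g,H)$ of Lipschitz functions on $\Delta$ is \emph{admissible} if
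\[
H>0,\qquad|g|\leq H,\qquad|\nabla g|\leq A|b|H,\qquad|\nabla H|\leq A|b|H.
\]
For such a pair define
\[
g^+=\cM_b^{n_*}g,\qquad H^+=\max\{|g^+|,\tfrac12\cM H\},\qquad\omega=(H^+)^2/\cM(H^2).
\]
By \eqref{LY}, both $|\nabla g^+|$ and $|\nabla\cM H|$ are at most $\frac12A|b|\cM H$. So $(g^+,H^+)$ is admissible. The Cauchy--Schwarz inequality gives $\omega\leq1$, and \eqref{LY} gives $|\nabla\omega|\leq3A|b|$.

\begin{lemma}\label{cancel}
One can choose $n_*$ and $\eps_0\in(0,b_0)$ with the following property. For each $\eps_1\in(0,\eps_0)$ there are $\eta>0$, $q\geq1$ and a finite set $\Gamma_0\subset\Phi^{n_*q}$ such that, if $(g,H)$ is admissible and $\chi\in\bigcup_n\Phi^n$ satisfies
\[
\eps_1\leq|b|\,\|\chi'\|\leq\eps_0,
\]
then $\omega\leq1-\eta$ on $\chi(\gamma(\Delta))$ for some $\gamma\in\Gamma_0$.
\end{lemma}

\begin{proof}
Take $\phi_1,\phi_2\in\Gamma$ and $u$ from Lemma \ref{UNI}, and put $r=|b|\,\|\chi'\|$. The function $u\circ\chi$ is harmonic. By the maximum principle and the gradient estimate on a fixed disk in $U_*$, its oscillation on $\partial U_*$ is at least $c_1\|\chi'\|$, where $c_1>0$ does not depend on $n_*$. Take $\eps_0\leq1/(2C_0)$. Then there are $x,x'\in\chi(\partial U_*)$ with $c_1r\leq|b|\,|u(x)-u(x')|\leq1$, and so
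\begin{equation}\label{phase}
|e^{ib(u(x)-u(x'))}-1|\geq c_1r/2.
\end{equation}

Suppose that $\omega(x)>1-2\eta$, where $\eta$ is small. Then $H^+=|g^+|$ at $x$. With $a_\phi=|\phi'(x)|^{ib}g(\phi(x))$ and all functions evaluated at $x$, we have
\[
\sum_{\phi\in\Gamma}p_\phi\bigl(|a_\phi-g^+|^2+(H\circ\phi)^2-|a_\phi|^2\bigr)=\cM(H^2)-|g^+|^2\leq4\eta|g^+|^2.
\]
Let $p_*>0$ be a lower bound for $p_{\phi_1}$ and $p_{\phi_2}$ on $\Delta$, and let $\eta'=(4\eta/p_*)^{1/2}$. For $j=1,2$ and small $\eta'$ we obtain $|a_{\phi_j}/g^+(x)-1|\leq\eta'$ and $H(\phi_j(x))\leq2|g(\phi_j(x))|$. In particular,
\begin{equation}\label{aligned}
e^{ibu(x)}\,g(\phi_1(x))/g(\phi_2(x))=1+O(\eta').
\end{equation}
We have $|b|\,|\phi_j(x)-\phi_j(x')|\leq100^{-n_*}r$. If $A100^{-n_*}$ is small, admissibility therefore gives
\[
g(\phi_j(x'))/g(\phi_j(x))=1+O(A100^{-n_*}r).
\]
If also $\omega(x')>1-2\eta$, then \eqref{aligned} holds at $x'$ too. The left side of \eqref{phase} is then $O(\eta'+A100^{-n_*}r)$, with an absolute implied constant. This is impossible if we first choose $n_*$ so that $A100^{-n_*}$ is much smaller than $c_1$, and then $\eta$ so that $\eta'$ is much smaller than $c_1\eps_1$.

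Thus $\omega\circ\chi\leq1-2\eta$ at some point of $\partial U_*$. The function $\omega\circ\chi$ is $3A$-Lipschitz. By Lemma \ref{RPF}(a) and compactness, there are $q$ and a finite set $\Gamma_0\subset\Phi^{n_*q}$ such that every disk of radius $\eta/(3A)$ centered on $\partial U_*$ contains some $\gamma(\Delta)$, $\gamma\in\Gamma_0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dolg}]
Let $\|g\|\leq1$. Starting from the admissible pair $(g_0,H_0)=(g,1)$, define $(g_k,H_k)=(g_{k-1}^+,H_{k-1}^+)$. Then $g_k=\cM_b^{n_*k}g$ and $H_k^2=\omega_k\cM(H_{k-1}^2)$, where each $\omega_k$ satisfies Lemma \ref{cancel}. We claim that
\begin{equation}\label{L2}
\int H_k^2\,d\PP\leq C(1+|b|)^Ce^{-\kappa k}.
\end{equation}
Since $H_k\leq1$, we may assume that $k$ exceeds a large multiple of $\log(2+|b|)$.

For $\PP$-almost every $y$ there are unique $a_1,a_2,\ldots\in\Gamma$ and $y_j\in V$ with $y=a_1\circ\dots\circ a_j(y_j)$. Repeated changes of variables give
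\begin{equation}\label{product}
\int H_k^2\,d\PP=\int\prod_{j=1}^k\omega_j(y_j)\,d\PP(y).
\end{equation}
Put $\chi_{j,n}=a_{j+1}\circ\dots\circ a_n$. By Koebe's theorem, the conditional probability given $a_1,\dots,a_n$ that $\chi_{n,n+l}$ equals a given $\gamma\in\Phi^{n_*l}$ is comparable to $\|\gamma'\|^\delta$.

For $1\leq j\leq k$, let $n(j)$ be the least $n>j$ with $|b|\,\|\chi_{j,n}'\|\leq\eps_0$. Then $n(j)\leq2k$. Write $\ell_n=-\log\|a_n'\|\geq1$. If $n(j)=n$, then
\[
\eps_0<|b|\,\|\chi_{j,n-1}'\|\lesssim e^{\ell_n}\eps_0.
\]
The middle term decreases by a factor of at least $100$ when $j$ decreases by one. So at most $C_2\ell_n$ indices $j$ satisfy $n(j)=n$, where $C_2$ is a constant.

Call $j$ \emph{regular} if $\ell_{n(j)}\leq\ell_*$, where $\ell_*$ is a large constant. The number of irregular indices is at most $C_2\sum_{n\leq2k}\ell_n\mathbf 1_{\{\ell_n>\ell_*\}}$. Apply Markov's inequality to the exponential of $\delta-t$ times this sum. The probability that at least $k/2$ indices are irregular is then at most
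\[
e^{-(\delta-t)k/(2C_2)}\Bigl(1+C\sum_{a\in\Gamma,\ \|a'\|<e^{-\ell_*}}\|a'\|^t\Bigr)^{2k}.
\]
Since $\sum_\Gamma\|a'\|^t<\infty$, we can fix $\ell_*$ so that this decays exponentially in $k$. For regular $j$ we then have $|b|\,\|\chi_{j,n(j)}'\|\geq\eps_1$ with a constant $\eps_1>0$. Let $\eta,q,\Gamma_0$ be given by Lemma \ref{cancel}.

Call $n$ \emph{active} if $n=n(j)$ for some regular $j$. This depends only on $a_1,\dots,a_n$. Let $n_1$ be the first active time, and let $n_{i+1}$ be the first active time that is at least $n_i+q$. These are stopping times. If at least $k/2$ indices are regular, then $n_i$ exists for all $i\leq k_1=\lfloor k/(2C_2\ell_*q)\rfloor$.

Let $j_i$ be the least regular index with $n(j_i)=n_i$; these indices are distinct. Lemma \ref{cancel}, applied to $\omega_{j_i}$ and $\chi_{j_i,n_i}$, provides $\gamma_i\in\Gamma_0$ depending only on $a_1,\dots,a_{n_i}$. The event $\chi_{n_i,n_i+q}=\gamma_i$ implies $\omega_{j_i}(y_{j_i})\leq1-\eta$. It is decided by time $n_{i+1}$, and its conditional probability given $a_1,\dots,a_{n_i}$ is at least a constant $c_2>0$. By successive conditioning, the integral of the product in \eqref{product} over the set where $n_{k_1}$ exists is at most $(1-c_2\eta)^{k_1}$. This proves \eqref{L2}.

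By \eqref{LY} we have $\|g_k\|\lesssim1+|b|$. So Lemma \ref{RPF}(b) gives
\[
|\cM_b^lg_k|\leq\cM_0^l|g_k|\leq\int H_k\,d\PP+C(1+|b|)e^{-\kappa l}.
\]
Taking $l$ and $n_*k$ close to $n/2$, we obtain the required bound for the supremum norm of $\cM_b^ng$. One more application of \eqref{LY}, to $\cM_b^n(\cM_b^ng)$, gives it for the Lipschitz constant.
\end{proof}

\begin{corollary}\label{resolvent}
There is $\eps_2\in(0,\delta-t)$ such that $(1-\cL_\xi)^{-1}$ is meromorphic in a neighborhood of the strip $|\sigma-\delta|\leq\eps_2$. Its only pole there is a simple pole at $\delta$, and the residue is a positive multiple of $g\mapsto h\int_Vg\,dm$. In the strip its norm is $O(|b|^C)$ for $|b|\geq1$.
\end{corollary}

\begin{proof}
By Lemma \ref{RPF}(b) and analytic perturbation theory, for $\xi$ near $\delta$ the operator $\cL_\xi$ has a simple eigenvalue $\lambda(\xi)$ with $\lambda(\delta)=1$, and the rest of its spectrum lies in a disk of radius less than $1$. Moreover,
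\[
\lambda'(\delta)=\sum_{\phi\in\Phi}\int_V|\phi'|^\delta\log|\phi'|\;h\circ\phi\,dm<0.
\]
This proves the statement in a disk $|\xi-\delta|<3b_0$, for some small $b_0>0$.

For $|b|\geq2b_0$, consider the subharmonic function $\xi\mapsto\log\|\cL_\xi^n\|$ on the two halves into which the line $\sigma=\delta$ cuts the disk of radius $b_0$ about $\delta+ib$. We bound it by Proposition \ref{dolg} on the diameter, and by \eqref{crude} on the arcs. The harmonic measure of the diameter at $\sigma+ib$ tends to $1$ as $\sigma\to\delta$. So there is $\eps_2>0$, independent of $b$ and $n$, such that
\[
\|\cL_{\sigma+ib}^n\|\lesssim(1+|b|)^Ce^{-\kappa n/2}\qquad\text{for }|\sigma-\delta|\leq2\eps_2.
\]
It remains to sum over $n$.
\end{proof}

\section{The zeta function of the packing}\label{s5}

We now pass from derivatives to diameters. The key point is that the error made in one step of the recursion \eqref{decomp} carries an extra power of the diameter.

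\begin{proof}[Proof of Theorem \ref{general}]
The formula for $E$ is part of Proposition \ref{gap}. Assume that $E_\infty<E$. For $\sigma>\delta$ define a functional on $\Lip(\Delta)$ by
\[
\nu_\xi(G)=\sum_{U\in\cU_V}(\diam U)^\xi\,G(z_U).
\]
For $\psi\in\cG$ and $U\in\cU_V$, Koebe's theorem gives
\begin{equation}\label{diam}
\diam\psi(U)=|\psi'(z_U)|\,(\diam U)\,e^{O(\diam U)}.
\end{equation}
Both $z_{\psi(U)}$ and $\psi(z_U)$ lie on $\partial\psi(U)$. So for $\phi\in\Phi$ and $t<\sigma\leq\delta+1$,
\begin{multline*}
\bigl|(\diam\phi(U))^\xi\,G(z_{\phi(U)})-(\diam U)^\xi\,|\phi'(z_U)|^\xi\,G(\phi(z_U))\bigr|\\
\lesssim(1+|b|)\,\|G\|\,\|\phi'\|^t(\diam U)^{t+1}.
\end{multline*}
The right side is summable over $\phi$ and $U$, by Corollary \ref{tails} and because $t+1>\delta=E$. The sum over $\cA$ converges for $\sigma\geq t$. Hence the second identity in \eqref{decomp} gives
\[
\nu_\xi(G)=\nu_\xi(\cL_\xi G)+e_\xi(G),
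\]
where the functional $e_\xi$ is holomorphic for $t<\sigma<\delta+1$ and has norm $O(1+|b|)$ there.

Thus $\nu_\xi=e_\xi\circ(1-\cL_\xi)^{-1}$. By Corollary \ref{resolvent}, $\nu_\xi$ extends to the strip $|\sigma-\delta|\leq\eps_2$ with polynomial growth. It has at most a simple pole at $\delta$, with residue $G\mapsto c_3\int_VG\,dm$ for some constant $c_3$. Counting only the images of $U_*$, we find $\nu_\sigma(1)\gtrsim\sum_nZ_n(\sigma)$, and this tends to infinity as $\sigma\downarrow\delta$. So $c_3>0$.

Now let $g$ be a Lipschitz function on the sphere. By splitting it into parts and scaling, we may assume that $g\geq0$ and $\|g\|\leq1$. Put
\[
\zeta(\xi)=\sum_{U\in\cU}|U|^\xi g(z_U),\qquad
G_\xi=\sum_{\psi\in\Psi}\bigl((\varrho\circ\psi)\,|\psi'|\bigr)^\xi\,g\circ\psi.
\]
The function $G_\xi\in\Lip(\Delta)$ depends holomorphically on $\xi$, and $\|G_\xi\|\lesssim1+|b|$ in the strip. By \eqref{diam},
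\[
|\psi(U)|=\varrho(\psi(z_U))\,|\psi'(z_U)|\,(\diam U)\,e^{O(\diam U)}.
\]
Arguing as above with the first identity in \eqref{decomp}, we see that $\zeta(\xi)-\nu_\xi(G_\xi)$ is holomorphic and $O(1+|b|)$ in the strip. So $\zeta$ extends to the strip, with at most a simple pole at $\delta$, and it is $O(|b|^C)$ for $|b|\geq1$. By Lemma \ref{RPF}(a) its residue is
\[
c_3\int_VG_\delta\,dm=c_3\sum_{\psi\in\Psi}\int_{\psi(V)}g\varrho^\delta\,dm=c_3\int g\,d\mu.
\]

Let $0<\tau<1/2$, and fix an integer $j\geq C+2$. Take smooth functions $w_\pm$ on $(0,\infty)$, whose derivatives of each order $i$ are $O(\tau^{-i})$, with
\[
\mathbf 1_{(0,1-\tau]}\leq w_-\leq\mathbf 1_{(0,1]}\leq w_+\leq\mathbf 1_{(0,1+\tau]}.
\]
Their Mellin transforms satisfy $\widehat w_\pm(\delta)=1/\delta+O(\tau)$, and $|\widehat w_\pm(\xi)|\lesssim\tau^{-j}(1+|b|)^{-j}$ in the strip. By Mellin inversion, followed by a shift of the contour to $\sigma=\delta-\eps_2$,
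\begin{align*}
\sum_Ug(z_U)\,w_\pm\Bigl(\frac1{x|U|}\Bigr)&=\frac1{2\pi i}\int_{\sigma=\delta+\eps_2}\zeta(\xi)\,\widehat w_\pm(\xi)\,x^\xi\,d\xi\\
&=\frac{c_3}\delta\,x^\delta\int g\,d\mu+O(\tau x^\delta+\tau^{-j}x^{\delta-\eps_2}).
\end{align*}
The sum in the theorem lies between these two sums. Taking $\tau=x^{-\eps_2/(j+1)}$ for large $x$ completes the proof, with $c=c_3/\delta$ and $\eps=\eps_2/(j+1)$.
\end{proof}

\section{Deep components and critical orbits}\label{s6}

It remains to bound $E_\infty$ for the maps in Theorem \ref{main}.

\begin{prop}\label{verify}
In cases \emph{(a)} and \emph{(b)} of Theorem \ref{main} we have $E_\infty=0$. In case \emph{(c)} we have $E_\infty<1$.
\end{prop}

The three proofs share a description of deep components. Fix a small $\rho$ and any $L$. In the notation of Lemma \ref{elevator}, choose $L'\geq1$ with $\eps_k\leq1/L$ for $k\geq L'$. Choose $\eta<\min\{\rho',1/(2L)\}$ smaller than the diameters of all periodic Fatou components.

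Let $U\in\cD(\rho,L)$. Discarding finitely many components, we assume that $\diam U\leq\eta$. Let $n(U)$ be the largest $n$ such that $\diam f^k(U)\leq\eta$ for all $k\leq n$. Then $f^{n(U)}(U)$ belongs to the finite family $\cF$ of components $X$ with $\diam X\leq\eta<\diam f(X)$. For $L'\leq k\leq n(U)$ and $z\in\partial f^k(U)$,
\begin{equation}\label{fail}
\text{the pullback of $B(z,\rho)$ of order $k$ containing $U$ is not univalent.}
\end{equation}
Indeed, otherwise Lemma \ref{elevator} would give a point $w\in\partial U$ with $\rho$-univalent time $k$ and $L\leq|(f^k)'(w)|\leq2\eta/\diam U$, and $U$ would not be deep.

For each domain $X$ whose closure meets $J$, fix $z_X\in J\cap\overline X$ and put $B_X=B(z_X,2\rho)$. A pullback $W$ of $X$ of order $n$ is \emph{obstructed} if
\begin{itemize}
\item $\diam f^k(W)<\rho$ for $0\leq k\leq n$, and
\item for $L'\leq k\leq n$, the pullback of $B_{f^k(W)}$ of order $k$ containing $W$ is not univalent.
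\end{itemize}
By \eqref{fail}, the second condition follows from the first whenever $W$ contains a deep component $U$ with $n(U)\geq n$. In particular, $U$ is an obstructed pullback of a member of $\cF$.

We attach an \emph{itinerary} to each obstructed $W$. Put $n_0=n$. As long as $n_j\geq L'$, pull back the disk $B_{f^{n_j}(W)}$ along the orbit of $W$ until it first contains a critical point $c_{j+1}$. Let $n_{j+1}<n_j$ be the time at which this happens, and let $l_{j+1}=n_j-n_{j+1}$. The process stops at some $n_q<L'$. The itinerary is the list $(c_1,l_1),\dots,(c_q,l_q),n_q$.

The set $f^{n_{j+1}+1}(W)$ is the image of $f^{n_j}(W)$ under the unique branch of order $l_{j+1}-1$ on $B_{f^{n_j}(W)}$ whose image contains $f(c_{j+1})$. So $f^{n_j}(W)$ and $(c_{j+1},l_{j+1})$ leave at most $d$ possibilities for $f^{n_{j+1}}(W)$. Consequently
\begin{equation}\label{count}
\text{at most $d^{q+L'}$ obstructed pullbacks of $X$ have a given itinerary.}
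\end{equation}

In each of the three cases, all pullbacks of the disks used in this construction will have diameter at most $\eps(\rho)$, where $\eps(\rho)\to0$ as $\rho\to0$. For small $\rho$ it follows that $c_j\in J$ and that
\begin{equation}\label{shadow}
f^{n_j+i}(W)\subset\overline B(f^i(c_j),\eps(\rho))\qquad\text{for }1\leq j\leq q,\ 0\leq i\leq l_j.
\end{equation}

\begin{proof}[Proof of Proposition \ref{verify} in case \emph{(a)}]
The bound $\eps(\rho)$ exists by exponential shrinking. Let $T$ be large. No critical point in $J$ is periodic. So if $\rho$ is small in terms of $T$, then by \eqref{shadow} we cannot have $c_i=c_j$ with $0<n_i-n_j\leq T$. Hence $q\leq2d(n/T+1)$. By \eqref{count}, the number of deep components with $n(U)=n$ is
\[
\lesssim\sum_{q\leq2d(n/T+1)}\binom nq(2d^2)^q\lesssim e^{\tau n},
\]
where $\tau\to0$ as $T\to\infty$. Each of them has diameter $\lesssim\lambda^n$. So $E(\cD(\rho,L))\leq\tau/\log(1/\lambda)$ for every $L$, and $E_\infty=0$.
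\end{proof}

For case (b) we quote results of Rivera-Letelier and Shen. A \emph{nice set} $Y$ is a union of topological disks, one around each critical point in $J$. Its closure avoids the other critical orbits, and $f^n(\partial Y)\cap Y=\emptyset$ for $n\geq1$. A \emph{nice couple} $(\widehat Y,Y)$ consists of nice sets with $\overline Y\subset\widehat Y$ and $f^n(\partial Y)\cap\widehat Y=\emptyset$ for $n\geq1$. Thus a pullback of $\widehat Y$ of positive order that meets $\widehat Y$ lies in $\widehat Y$, and one that meets $Y$ lies in $Y$. A pullback $W$ of $\widehat Y$ of order $n\geq1$ is \emph{bad} if no univalent pullback of $\widehat Y$ of order between $1$ and $n$ contains it. We write $\deg W$ for the degree of $f^n$ on $W$.

\begin{theorem}[{\cite[Theorems A and B, and \S2.2]{RS}}]\label{RS}
Let $f$ be backward contracting, with a critical point in $J$. For each $\beta>0$ there is $\rho_0>0$ such that the pullbacks of order $n$ of the disks $B(y,\rho_0)$, $y\in J$, have diameter $O(n^{-\beta})$. For each $\tau>0$ there are arbitrarily small nice couples $(\widehat Y,Y)$ such that $\sum(\deg W)(\diam W)^\tau<\infty$, where the sum is over the bad pullbacks of $\widehat Y$.
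\end{theorem}

\begin{proof}[Proof of Proposition \ref{verify} in case \emph{(b)}]
If $J$ contains no critical point, then $f$ is hyperbolic and case (a) applies. Otherwise fix $\tau>0$, and apply Theorem \ref{RS} with $\beta=2/\tau$. The theorem also provides the bound $\eps(\rho)$. Take $\rho$ so small that $Y$ contains the closed $\eps(\rho)$-neighborhood of the critical points in $J$, and $\dist(Y,\partial\widehat Y)>2\rho$.

Let $U$ be deep with $n(U)\geq L'$; this excludes finitely many components. By \eqref{shadow} we have $f^{n_1}(U)\subset Y$. Let $W$ be the pullback of $\widehat Y$ of order $n_1$ that contains $U$. Let $k\leq n_1$ be the largest order of a univalent pullback of $\widehat Y$ containing $W$, with $k=0$ if there is none. Put $W'=f^k(W)$. Since $\widehat Y$ is nice, univalent pullbacks can be composed. So by the maximality of $k$, the set $W'$ is a bad pullback or a component of $\widehat Y$.

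Suppose that $k\geq1$. We claim that $f^k(U)\subset Y$. This is clear if $k=n_1$. Otherwise, let $i\geq1$ be least with $f^i(W')\subset\widehat Y$. The pullback of $\widehat Y$ of order $i$ that contains $W'$ is not univalent, and its images at the times $1,\dots,i-1$ are disjoint from $\widehat Y$. So it contains a critical point, and therefore lies in $Y$. This proves the claim.

Now $B_{f^k(U)}\subset\widehat Y$. Since $U$ is obstructed, it follows that $k<L'$. Only finitely many branches of such orders exist on $\widehat Y$, and they are Lipschitz on $Y$. Hence $\diam U\lesssim\diam W'$, and this also holds when $k=0$.

For given $l_1$ there are boundedly many possibilities for $f^{n_1}(U)$. So $O(\deg W')$ deep components correspond to a given pair $(l_1,W')$. Since also $\diam U\lesssim l_1^{-\beta}$, we conclude that
\[
\sum_{U\in\cD(\rho,L)}(\diam U)^{2\tau}\lesssim1+\sum_{l\geq1}l^{-2}\sum_{W'}(\deg W')(\diam W')^\tau<\infty.
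\]
As $\tau$ is arbitrary, $E_\infty=0$.
\end{proof}

We turn to case (c). We may assume that the set $\Omega$ of parabolic periodic points is not empty, since otherwise $f$ is semi-hyperbolic. Let $g$ be the local inverse of $f$ near $\Omega$ that preserves $\Omega$, and let $f^r$ fix each point of $\Omega$ with multiplier $1$.

At each point of $\Omega$ we fix a Leau--Fatou flower \cite[\S10]{Mil}. In the usual coordinate, in which $f^r$ is close to $w\mapsto w+1$, we take sectors of opening $3\pi/2$ as attracting petals and left half-planes as repelling petals. Put $K_\theta=\{z\in J:\dist(z,\Omega)\geq\theta\}$. Fix $\theta$ so small that the $4\theta$-neighborhood of $\Omega$ is covered by $\Omega$ and the petals, contains no critical point and no point of $f^{-1}(\Omega)\setminus\Omega$, and satisfies $g\circ f=\mathrm{id}$.

By Ma\~n\'e's theorem \cite[Theorem II]{Ma} and compactness, there are $\rho_0,D_0>0$ with the following properties. For $y\in K_\theta$, the pullbacks of $B(y,2\rho_0)$ are small, are simply connected, and have degree at most $D_0$. Their diameters tend to zero uniformly with the order. The diameters of all pullbacks of $B(y,\rho)$ tend to zero uniformly as $\rho\to0$.

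We will also use two standard facts on moduli. Pulling back an annulus by a proper map of degree at most $D_0$ between simply connected domains divides the modulus by at most $D_0$ (see \cite[Lemma 2.4]{Nt}). If $W\setminus\overline{W'}$ is a bounded annulus of modulus $M$, then $\diam W'\lesssim e^{-2\pi M}\diam W$.

\begin{lemma}\label{obstructed}
If $\rho$ is small and $z_X\in K_{3\theta}$, then $\sum(\diam W)^\tau<\infty$ for every $\tau>0$, where the sum is over the obstructed pullbacks of $X$.
\end{lemma}

\begin{proof}
The critical points in $J$ lie in $K_{4\theta}$. So by induction all disks used in the itinerary are centered in $K_{3\theta}$, and \eqref{shadow} holds with $\eps(\rho)<\theta$.

By \eqref{shadow}, the forward orbit of $c_{j+1}$ passes within $2\eps(\rho)$ of $c_j$. For small $\rho$ this forces $c_j$ to lie in the closure of $\{f^i(c_{j+1}):i\geq1\}$. This relation between the critical points in $J$ is transitive, and it is irreflexive by non-recurrence. Hence $q\leq2d$.

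We have $f^{l_j}(c_j)\in K_{2\theta}$. Let $l_j$ be the $\nu_j$-th positive time at which the orbit of $c_j$ visits $K_{2\theta}$, and put $\nu=\max_j\nu_j$. There are $O(\nu^{2d})$ itineraries with a given $\nu$. By \eqref{shadow}, the orbit of $z_W$ visits $K_\theta$ at least $\nu$ times up to time $n$.

Choose $k_0$ so that the pullbacks of order at least $k_0$ of the disks $B(y,2\rho_0)$, $y\in K_\theta$, have diameter less than $\rho_0$. Select $\gtrsim\nu$ of the visiting times, ending with $n$, with gaps at least $k_0$. At each of them pull back to $z_W$ the pair of disks of radii $\rho_0$ and $2\rho_0$ centered on the orbit. We obtain $\gtrsim\nu$ disjoint nested annuli around $W$, each of modulus at least $(\log2)/(2\pi D_0)$. So $\diam W\lesssim e^{-c\nu}$ for some $c>0$, and \eqref{count} completes the proof.
\end{proof}

\begin{lemma}\label{petal}
If $X$ is a non-periodic Fatou component whose closure lies in the $4\theta$-neighborhood of $\Omega$, then $\overline X$ is a compact subset of a repelling petal.
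\end{lemma}

\begin{proof}
The attracting petals lie in periodic components. So $\overline X\setminus\Omega$ lies in a repelling petal $P$, based at some $\omega\in\Omega$. Suppose that $\omega\in\partial X$. Since $J$ is locally connected, there is a curve $\gamma\subset X$ that lands at $\omega$. It avoids the attracting petals. Hence for each $k\geq0$ a terminal piece of $f^{rk}(\gamma)$ lies in $P$, and so in a component $Z_k$ of $P\setminus J$.

We claim that there are finitely many possibilities for $Z_k$. If $Z_k=f^{rk}(X)$, this follows from Sullivan's theorem. Otherwise $\partial Z_k$ meets $\partial P\setminus J$. The two ends of $\partial P\setminus\{\omega\}$ lie in attracting petals, and at most two components of $P\setminus J$ are adjacent to them. If $Z_k$ is not one of these, then its diameter is bounded below, because $\omega\in\partial Z_k$. But $J\cup\partial P$ is a locally connected continuum, so only finitely many of its complementary components exceed a given diameter \cite[Chapter VI, Theorem 4.4]{Wh}. This proves the claim.

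Thus $Z_k=Z_l$ for some $k<l$. The connected subset $g^{rk}(Z_k)$ of the Fatou set contains terminal pieces of both $\gamma$ and $f^{r(l-k)}(\gamma)$. So $X$ is periodic, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{verify} in case \emph{(c)}]
Take $\rho<\theta$ so small that Lemma \ref{obstructed} holds. Let $U$ be deep, and put $n=n(U)$ and $X=f^n(U)\in\cF$. The components with $z_X\in K_{3\theta}$ form a family of exponent $0$, by Lemma \ref{obstructed}. So we fix $X\in\cF$ with $z_X\notin K_{3\theta}$.

Let $p$ be the number of repelling petals at the point of $\Omega$ nearest to $X$, and put $X_k=g^k(X)$. By Lemma \ref{petal} we can use a repelling Fatou coordinate on $\overline X$. For $2^j\leq k<2^{j+1}$ and $a=2^{-j(1+1/p)}$ it gives
\begin{equation}\label{parab}
\diam X_k\simeq a,\qquad\dist(X_k,\Omega)\simeq2^ja.
\end{equation}
It also shows that a disk of radius $ia$, where $i\geq1$, meets $O(i)$ of these sets $X_k$.

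If $z_{f^i(U)}\notin K_{3\theta}$ for all $i\leq n$, then $U=X_n$. These components have exponent $p/(p+1)$. Otherwise, let $n'<n$ be the last time with $z_{f^{n'}(U)}\in K_{3\theta}$. Then $f^{n'+1}(U)=X_k$ with $k=n-n'-1$. The components for which $k$ is below a fixed bound have exponent $0$, by Lemma \ref{obstructed} applied to the finitely many possible sets $f^{n'}(U)$.

Choose $\rho_3>0$ so small that the components of $f^{-1}(B(\Omega,\rho_3))$ that do not meet $\Omega$, and all their pullbacks, have diameter less than $\rho$. We may assume that $k$ is so large that $X_k\subset B(\omega,\rho_3/10)$ for some $\omega\in\Omega$. Then $f^{n'}(U)$ lies in a component $X'$ of $f^{-1}(B(\omega,\rho_3))$ that does not meet $\Omega$, and $z_{X'}\in K_{3\theta}$. The pullback $W$ of $X'$ of order $n'$ that contains $U$ is obstructed. The map $F=f^{n'+1}:W\to B(\omega,\rho_3)$ is proper, of degree at most $D_1=dD_0$.

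We fix $W$ and sum over the components $U\subset W$ that arise in this way. By the facts on moduli, the pullbacks under $F$ of a disk of radius $r'\leq\rho_3/4$ centered in $B(\omega,\rho_3/10)$ have diameter $\lesssim(r')^{1/D_1}$. Let $S$ consist of $\omega$ and the critical values of $F$, so that $\#S\leq D_1$. With $j$ and $a$ as in \eqref{parab}, put $i_k=1+\dist(X_k,S)/a$. Then $i_k\lesssim2^j$, and $O(i)$ of the indices $k\in[2^j,2^{j+1})$ satisfy $i_k\leq i$. Each of the at most $D_1$ components $U$ of $F^{-1}(X_k)$ satisfies
\[
\diam U\lesssim i_k^{-1}(i_ka)^{1/D_1}\lesssim i_k^{-1}\,2^{-j/(pD_1)}.
\]
For bounded $i_k$ this is the preceding diameter estimate. For large $i_k$ it follows from that estimate and Koebe's theorem, applied on the disk of radius $\dist(X_k,S)$ about a point of $X_k$.

For $pD_1/(pD_1+1)<t_1<1$ we obtain, uniformly in $W$,
\[
\sum_{U\subset W}(\diam U)^{t_1}\lesssim\sum_{j\geq0}2^{j(1-t_1)}\,2^{-jt_1/(pD_1)}<\infty.
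\]
Hence the sum of $(\diam U)^{t_1+\tau}$ over all these $U$ is $\lesssim\sum_W(\diam W)^\tau$. By Lemma \ref{obstructed} this is finite for each $\tau>0$. Since $D_1$ does not depend on $L$, we conclude that $E_\infty\leq pD_1/(pD_1+1)<1$, where $p$ now denotes the largest number of petals.
\end{proof}

We can now prove the results stated at the beginning of the paper.

\begin{proof}[Proof of Theorem \ref{main}]
It is known that $\delta=\dim_HJ$ in all three cases. See \cite{PR} for (a), \cite[Main Theorem]{RS} for (b), and \cite{Ur} for (c). This number is positive, and in case (c) it is at least $1$ because $J$ is a continuum. So Proposition \ref{verify} gives $E_\infty<\delta\leq E$. Theorem \ref{general} with $g=1$ completes the proof.
\end{proof}

\begin{remark}\label{example}
Condition \eqref{S} alone does not imply even $N(x)\simeq x^s$. Fu and Yang \cite[proof of Theorem A, Step 4]{FY} construct maps $z^n+\lambda/z^n$ whose Julia sets are Sierpi\'nski carpets of positive area, so that $s=2$. For these maps every bounded Fatou component is an iterated preimage of the Jordan domain $T$ that contains $0$, and $\overline T$ is disjoint from the closure of the postcritical set. By Koebe's theorem, the area of each such component is comparable to the square of its diameter. Hence $\sum|U|^2<\infty$, and $N(x)=o(x^2)$.
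\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
The Julia set is locally connected. This is \cite[Theorem 2]{Mih} for TCE maps, which include the semi-hyperbolic ones. It follows from the same theorem and Theorem \ref{RS} for summable maps, and it is proved in \cite{TY} for geometrically finite maps. By \cite[Chapter VI, Theorem 4.4]{Wh}, only finitely many Fatou components exceed a given diameter. So \eqref{S} holds, and Theorem \ref{main} applies.
\end{proof}

\end{document}
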